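# Two lengths, two letters: a short proof of undecidability for Ensemble Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proved that satisfiability in the discrete Ensemble Logic $\mathsf{EL}(\mathbb N)$ is undecidable for formulas $\exists N\,\exists n\,\Psi$, where $\Psi$ is built from thirteen letters by conjunction, disjunction, displacement and bounded universality. We give a simpler proof, directly from the halting problem. A single recurrence lists the computation of a Turing machine. The formula states the initial values, the recurrence, and that the $n$-th term is a halting symbol. The proof needs only two letters, and a small variation needs only one occurrence of bounded universality. Both numbers are optimal.

## 1. Introduction

### The logic

We recall the part of $\mathsf{EL}(\mathbb N)$ [9] that we need. Fix a finite alphabet $\Sigma$. *Length variables* range over the positive integers, and *terms* are sums of numerals and variables. Given values for the variables, a formula is evaluated at a position $i\in\mathbb N=\{0,1,2,\dots\}$ of an infinite word $\sigma\colon\mathbb N\to\Sigma$:

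- A letter holds at $i$ if it equals $\sigma(i)$.
- The *displacement* $\varphi_u$ holds at $i$ if $\varphi$ holds at $i+u$.
- The *bounded universality* $\Box_t\varphi$, for a positive term $t$, holds at $i$ if $\varphi$ holds at all of $i,\dots,i+t-1$.
- The symbols $\wedge$, $\vee$ and $\exists$ have their usual meaning.

A closed formula is *satisfiable* if it holds at some position of some word.

### Previous results

The main theorem of Zhang [9, Theorem 4.1] is the following.

> Satisfiability is undecidable for closed formulas $\exists N\,\exists n\,\Psi$ over a fixed alphabet of thirteen letters, where $N,n$ are length variables and $\Psi$ is built from letters by $\wedge$, $\vee$, displacement and bounded universality.

Zhang's proof is a reduction from Post's Correspondence Problem (PCP), and it is the only proof of this theorem that I know of. In separate propositions, Zhang shows that satisfiability becomes decidable if one quantifier or one of the four constructs is omitted [9, §4.5].

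The 2024 version of [9] sketched a different PCP reduction, which does not give existential formulas. Droste and Zhang [2] proved that satisfiability for the full logic is $\Sigma^1_1$-complete. Their reduction uses universal quantifiers and a machine-dependent set of propositions, so it does not give the theorem above.

### What is new

We give a simpler proof of Zhang's theorem, in the following stronger form.

**Theorem 1.** *Let $\Sigma$ be any finite alphabet with at least two letters. From a Turing machine $T$ one can compute a formula $\Psi$, built from letters by $\wedge$, $\vee$, displacement and bounded universality, whose only variables are the length variables $N$ and $n$, such that*
$$\exists N\,\exists n\,\Psi\ \text{ is satisfiable}\iff T\text{ halts on the blank tape.}$$
*Hence satisfiability of such formulas over $\Sigma$ is undecidable.*

Zhang's theorem is the case $|\Sigma|=13$. The only outside result used in the proof is that it is undecidable whether a given deterministic Turing machine halts on the blank tape [5, Chapter 8; 7].

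Reading a word as a table, with one length for its width and one for its extent, is Zhang's idea. Parameters were used in a similar way in parametric temporal logic [1]. The other ingredients are classical:

- the description of a Turing machine by a local rule [6];
- the correspondence between local rules and shift-register recurrences [8, p. 1088];
- spreading states of cellular automata [4];
- the coding of a finite structure by concatenated characteristic vectors [3].

The contribution is to combine them so that the formula never has to recognize a row boundary or the start of a code word.

## 2. Proof of Theorem 1

Let $T$ be deterministic, with a two-way infinite tape and a halting state different from its initial state. It starts at cell $0$ of the blank tape and moves one cell left or right in each step. Once it has halted, its configuration stays unchanged.

The *symbol* of a cell is its content, paired with the current state if the head is there. Let $e$ be the blank, let $s$ be the blank paired with the initial state, and let $H$ be the set of symbols that contain the halting state.

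If three adjacent cells have symbols $a,b,c$, then the symbol of the middle cell one step later is a function $f(a,b,c)$, read off from the transition table. It is the content written if the head leaves the middle cell, it is $b$ paired with the new state if the head enters that cell, and it is $b$ otherwise. On triples with several heads, define $f$ arbitrarily.

Add a padding symbol $\#$, and put $f(a,b,c)=\#$ whenever one of $a,b,c$ is $\#$. Let $A$ be the finite set of all symbols, including $\#$.

### Step 1: the computation as a recurrence

For $N\ge1$ put $L=2N+2$. Since $L>2$, exactly one sequence $w=w_N$ over $A$ satisfies
$$w(0)\cdots w(L-1)=e^N s\,e^N\#,\qquad w(i+L)=f\bigl(w(i),w(i+1),w(i+2)\bigr)\quad(i\ge0).\tag{1}$$

For example, let $N=2$, and suppose that $T$ writes $x$, moves right and halts. In rows of length $L=6$, the sequence begins as follows, with $h\in H$:
$$\begin{matrix}
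e&e&s&e&e&\#\\
e&x&h&\#&\#&\#\\
x&\#&\#&\#&\#&\#\\
\#&\#&\#&\#&\#&\#
\end{matrix}$$

**Lemma.** *$T$ halts if and only if $w_N(n)\in H$ for some $N,n\ge1$.*

*Proof.* Let $u_t$ be the word of symbols at time $t$ in the cells $j$ with $|j|\le N-t$. It is empty for $t>N$. Then $u_0=e^Nse^N$, and applying $f$ to the consecutive triples of $u_t$ gives $u_{t+1}$. Let *row $t$* be $u_t$ padded on the right with $\#$ to length $L$. Every row ends in $\#$.

The concatenation of the rows satisfies (1). Indeed, let position $i$ lie in row $t$, so that $i+L$ is the position directly below it.

- If $i,i+1,i+2$ all lie within $u_t$, the recurrence is the rule that produces $u_{t+1}$.
- Otherwise one of these three positions carries $\#$. So does $i+L$, because $u_{t+1}$ is empty or two symbols shorter than $u_t$. Both sides of the recurrence are then $\#$.

Thus $w_N$ is this concatenation. Apart from padding, it lists the symbols of the cells $j$ at the times $t$ with $|j|+t\le N$, and every pair $(j,t)$ is covered by some $N$. So $T$ halts exactly when some $w_N$ contains a symbol of $H$. The position of that symbol is not $0$, since $w_N(0)=e$. ∎

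### Step 2: symbols from two letters

Choose two distinct letters $\bullet,\circ\in\Sigma$, and number the symbols so that $A=\{1,\dots,k\}$. In formulas, $L$ abbreviates the term $2N+2$ and $K$ the term $n+L$. The *code* of $a\in A$ is the formula
$$[a]\;:=\;\bullet_{aK}\wedge\bigwedge_{b\in A\setminus\{a\}}\circ_{bK},$$
where $aK$ is the $a$-fold sum $K+\dots+K$. For any fixed values of $N$ and $n$, the codes have two properties.

**(A)** *At any position of any word, at most one code holds.* If $a\ne b$, then $[a]$ and $[b]$ require different letters at distance $aK$.

**(B)** *For every sequence $w$ over $A$ there is a word in which $[w(i)]$ holds at $i$ for all $i<K$.* Put $\bullet$ at the positions $i+w(i)K$ for $i<K$, and $\circ$ everywhere else. This works because the numbers $i+aK$ with $0\le i<K$ and $a\in A$ are pairwise distinct.

### Step 3: the formula

We write down (1) and the condition $w(n)\in H$:
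$$\begin{aligned}
\mathsf{Seed}&:=\Box_N\bigl([e]\wedge[e]_{N+1}\bigr)\wedge[s]_N\wedge[\#]_{2N+1},\\[2pt]
\mathsf{Rule}&:=\bigvee_{a,b,c\in A}\bigl([a]\wedge[b]_1\wedge[c]_2\wedge[f(a,b,c)]_L\bigr),\\
\mathsf{Halt}&:=\bigvee_{h\in H}[h]_n,\\
\Psi&:=\mathsf{Seed}\wedge\Box_n\mathsf{Rule}\wedge\mathsf{Halt}.
\end{aligned}$$
The formula $\Psi$ has the required form and is computable from $T$. Fix $N,n\ge1$ and let $w=w_N$. By the Lemma, it suffices to show that $\Psi$ holds at some position of some word if and only if $w(n)\in H$.

Suppose that $w(n)\in H$, and take the word given by (B). At position $0$, the formula $\Psi$ evaluates codes only at positions below $n+L=K$. So $\mathsf{Seed}$ and $\Box_n\mathsf{Rule}$ hold at $0$ by (1), and $\mathsf{Halt}$ holds there because $w(n)\in H$.

Conversely, suppose that $\Psi$ holds at position $p$ of some word. We show by induction that $[w(j)]$ holds at $p+j$ for every $j<K$. For $j<L$, this is what $\mathsf{Seed}$ says. Otherwise $j=i+L$ with $i<n$, so some disjunct of $\mathsf{Rule}$ holds at $p+i$. By the induction hypothesis and (A), that disjunct has $(a,b,c)=(w(i),w(i+1),w(i+2))$. By (1), its last conjunct says that $[w(j)]$ holds at $p+j$, which completes the induction.

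In particular $[w(n)]$ holds at $p+n$. Now $\mathsf{Halt}$ and (A) give $w(n)\in H$. This proves Theorem 1. ∎

## 3. Comparison with the earlier proof

The proof in [9, §§4.1–4.4] records a PCP solution in a table. Each row contains a separator, a copy of the solution word, a terminal cell and two pointer marks. Five formulas constrain the table, with one window nested inside another. The soundness proof recovers a solution from an arbitrary model in five stages: the rows, their common word, the trace of the pointers, the last row, and the two factorizations. It also relies on the undecidability of PCP, which needs a simulation of machines of its own.

Three features of the present proof remove that work.

1. **The sequence is determined by $N$.** Nothing has to be recovered from a model. Soundness is just the uniqueness of the solution of a recurrence.
2. **One rule holds at every position.** The absorbing symbol $\#$ makes the recurrence true across row boundaries. The formula does not locate row starts, check the shape of rows, or treat a last row. The number $n$ need not be a multiple of the width.
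3. **Codes need no alignment.** The letters of a code lie $K$ apart, so consecutive symbols are read at consecutive positions. A code in adjacent blocks would need markers to tell $\Box_n$ where the blocks begin.

The hardness consequences drawn from the PCP reduction in [9, §4.5] follow here too. Theorem 1 is a many-one reduction from halting, so the fragment is $\Sigma^0_1$-hard. In the full logic, $\neg\Psi$ is valid exactly when $T$ does not halt, so the valid quantifier-free formulas are not recursively enumerable. Reading $\bullet$ and $\circ$ as a proposition and its negation gives the propositional version with one atomic proposition, where [9] uses four.

## 4. A by-product: one window suffices

This section is not needed for Theorem 1. The formula $\Psi$ contains two occurrences of $\Box$, and one of them can be removed.

**Corollary 2.** *Over any finite alphabet with at least two letters, satisfiability is undecidable for closed formulas $\exists N\,\exists n\,(\alpha\wedge\Box_{n+N}\beta)$, where $\alpha$ and $\beta$ are built from letters by $\wedge$, $\vee$ and displacement.*

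*Proof.* Put $\chi:=[e]\wedge[e]_{N+1}$ and
$$\Psi':=\bullet_N\wedge[s]_N\wedge[\#]_{2N+1}\wedge\mathsf{Halt}\wedge\Box_n\Bigl(\mathsf{Rule}\wedge\bigl(\circ_1\vee(\bullet\wedge\chi)\bigr)\Bigr).$$
We claim that $T$ halts if and only if $\Psi'$ can be satisfied with $n>N$.

Suppose that $\Psi'$ holds at $p$ with $n>N$. Then $\bullet$ holds at $p+N$. For $i=N-1,\dots,0$ in turn, $\circ_1$ fails at $p+i$, so $\bullet\wedge\chi$ holds there. Hence $\Box_N\chi$ holds at $p$. So $\Psi$ holds at $p$, and $T$ halts.

Conversely, if $T$ halts, choose $N,n$ with $w_N(n)\in H$. Row $0$ contains no symbol of $H$, so $n>N$. Take the word given by (B). It satisfies $\Psi$ at $0$, and its first $K$ letters are $\circ$. No code reads these letters, since the symbols are numbered from $1$. Change the letters at positions $0,\dots,N$ to $\bullet$. Then $\bullet\wedge\chi$ holds at every $i<N$, and $\circ_1$ holds at every $i$ with $N\le i<n$. So $\Psi'$ holds at $0$.

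Finally, replace $n$ by $n+N$ throughout $\Psi'$, including inside $K$. This term takes exactly the values greater than $N$, and the resulting formula has the stated form. ∎

Neither number can be lowered. Over one letter, every formula of the fragment is true. Without $\Box$, satisfiability is decidable [2; 9, §4.5].

## References

1. R. Alur, K. Etessami, S. La Torre and D. Peled. Parametric temporal logic for "model measuring". *ACM Transactions on Computational Logic* 2(3):388–407, 2001.
2. M. Droste and G.-Q. Zhang. Discrete Linear Ensemble Logic: decidability, expressiveness, and axiomatization. arXiv:2608.11496, 2026.
3. N. Immerman. *Descriptive Complexity*. Springer, 1999.
4. J. Kari. The nilpotency problem of one-dimensional cellular automata. *SIAM Journal on Computing* 21(3):571–586, 1992.
5. M. L. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
6. A. R. Smith III. Simple computation-universal cellular spaces. *Journal of the ACM* 18(3):339–353, 1971.
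7. A. M. Turing. On computable numbers, with an application to the Entscheidungsproblem. *Proceedings of the London Mathematical Society* (2) 42:230–265, 1936–37.
8. S. Wolfram. *A New Kind of Science*. Wolfram Media, 2002.
9. G.-Q. Zhang. Ensemble Logic. arXiv:2408.14443. First posted in 2024 as *Temporal Ensemble Logic*; numbering refers to the full version.
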